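\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ovl}{\overline}

\begin{document}

\title[Varieties over number fields: an elementary proof]{An elementary proof that algebraic varieties are homeomorphic to varieties defined over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parusi\'nski and Rond proved that any real or complex algebraic set, affine or projective, is carried onto a set with algebraic coefficients by a semialgebraic arc-analytic homeomorphism of the ambient space. We give a short self-contained proof of their theorem in its full form. It uses no triviality theorem, no stratification and no isotopy. The homeomorphism is built one coordinate at a time, by keeping small the relative errors of finitely many polynomials.
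\end{abstract}

\maketitle

\section{Introduction}

One can compute exactly with algebraic numbers, but not with arbitrary real or complex numbers. To study the topology of an algebraic set, one would therefore like to make the coefficients of its equations algebraic. Rounding them will not do, since an arbitrarily small error can destroy a singularity. Parusi\'nski and Rond showed that a suitable replacement nevertheless exists. The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1]{PR}}]\label{main}
Let $\K$ be $\R$ or $\C$, let $X$ be $\K^n$ or $\PP^n_\K$, and let $V\subset X$ be an algebraic set. There is a semialgebraic homeomorphism $h$ of $X$, arc-analytic together with its inverse, such that $h(V)$ is the zero set of polynomials with coefficients in $\ovl\Q\cap\K$.
\end{thm}

A map is \emph{arc-analytic} if its composition with every real analytic arc is real analytic \cite{Ku}.

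\begin{rem}
We also prove all the assertions of the more precise statement \cite[Theorem 11]{PR}; see Theorem \ref{main2}.
\end{rem}

As in \cite{PR}, we move the coefficients slightly while preserving their polynomial relations over $\Q$. If this turns $P_1,\dots,P_r$ into $Q_1,\dots,Q_r$, we construct $h$ so that
\begin{equation}\label{idea}
|Q_j(h(x))-P_j(x)|\le\e\,|P_j(x)|\qquad\text{for all $j$ and all $x\in\K^n$.}
\end{equation}
This inequality can be proved by a direct induction on $n$. Applied in $n-1$ variables to the coefficients of a resolvent, it pairs the roots in $x_n$ of the $P_j$ with those of the $Q_j$, in such a way that all differences of roots change by a small relative error. Interpolating between the paired roots gives \eqref{idea} in $n$ variables. There is only one such pairing, and this is why $h$ is continuous, semialgebraic and arc-analytic.

The roots are paired in Section \ref{sec:match}, and the interpolation is carried out in Section \ref{sec:interp}. Section \ref{sec:deform} contains the induction. The main theorem is deduced in Section \ref{sec:main}.

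\subsection{Earlier proofs}
The proof in \cite{PR} constructs a Zariski equisingular deformation of $V$. It then takes $h$ from the arc-wise analytic triviality theorem of Parusi\'nski and P\u aunescu \cite[Theorem 3.3]{PP}, which refines a theorem of Varchenko \cite{Va}. The shorter argument by stratification in \cite[\S1.1]{PR} relies on the same theorem for arc-analyticity. The argument by Hardt's theorem \cite{H}, see \cite[\S1.1]{PR} and \cite[\S1.1]{GS}, does not give arc-analyticity.

Thus the main difficulty lies in the theorem of \cite{PP}. There the roots are paired by continuation along the deformation. This is controlled by a tower of discriminants, by the Puiseux theorem with parameters, and by joint analyticity in the arc and the parameter; see the survey \cite{Pa}. Semialgebraicity takes a further argument, written out recently in \cite[\S4]{Ma}. Here we compare just two systems of equations, and the pairing is defined by an inequality. The elementary Lemmas \ref{ostrowski} and \ref{match} replace all of the above. Discriminants appear only at the very end, because the statement of Theorem \ref{main2} mentions Zariski equisingularity.

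Several ingredients are borrowed. The induction by projections is that of \cite{Va,PP}, and a local two-sided bound similar to \eqref{idea} is part of \cite[Theorem 3.3]{PP}. The interpolation is Whitney's \cite{Wh}, with the symmetric weights that \cite[Appendix I]{PP} introduced to make it arc-analytic; Lemma \ref{lip} comes from there. Lemma \ref{ostrowski} is a version in several variables of Ostrowski's relative continuity of roots \cite[Appendix B]{Os}. Lemma \ref{match}(2) is an Archimedean analogue of \cite[Lemma 2.15]{Ha}, and our treatment of $h^{-1}$ is in the spirit of \cite{FKP}. All these ingredients are proved below. What we believe to be new is the pairing of the roots by means of a resolvent, and the resulting induction on \eqref{idea}.

\subsection*{Notation and prerequisites}
For complex numbers we write
$$\beta\sim_\e\alpha\quad\text{if}\quad|\beta-\alpha|\le\e|\alpha|.$$
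This relation is not symmetric. If $\alpha=0$ it forces $\beta=0$, and the converse holds when $\e<1$. For vectors it is understood entry by entry, and for polynomials coefficient by coefficient. Multiplying at most $N$ relations $\sim_\eta$ between numbers gives a relation $\sim_\e$ as soon as $(1+\eta)^N\le1+\e$. We denote by $\|\cdot\|$ the maximum norm, and identify $\C$ with $\R^2$ when speaking of semialgebraic sets. A homeomorphism is \emph{admissible} if it is semialgebraic and both it and its inverse are arc-analytic.

We use two classical theorems.

\emph{Tarski--Seidenberg} \cite[Chapters 2 and 5]{BCR}. Projections of semialgebraic sets are semialgebraic. A finite system of polynomial equations and inequalities over $\Q$ that has a real solution has a solution in real algebraic numbers.

\emph{Puiseux.} If $f\in\C\{s\}[z]$ is nonzero, then for some $\ell\ge1$ the roots of $f(\tau^\ell,z)$ are meromorphic germs in $\tau$; they are holomorphic if $f$ is monic. Consequently, a continuous semialgebraic function composed with an analytic arc $x(s)$ is, for small $s\ge0$, a convergent power series in some $s^{1/\ell}$. Indeed, its real and imaginary parts are continuous roots of nonzero elements of $\R\{s\}[z]$.

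\section{A matching result}\label{sec:match}

\begin{lem}\label{ostrowski}
Given $L,M\ge1$ and $\g>0$, there is $\delta>0$ with the following property. If $p_1,\dots,p_L,q_1,\dots,q_L\in\C^M$ satisfy
$$\prod_{l=1}^L(1+q_l\cdot u)\ \sim_\delta\ \prod_{l=1}^L(1+p_l\cdot u)\qquad\text{in }\C[u_1,\dots,u_M],$$
then $q_l\sim_\g p_1$ for some $l$.
\end{lem}

\begin{proof}
Suppose that there is a counterexample $(p^\nu_l,q^\nu_l)_l$ for each $\delta=1/\nu$. Neither the hypothesis nor the conclusion changes if the $i$-th coordinates of all $2L$ vectors are multiplied by the same nonzero number. So we may assume that each coordinate of $p_1^\nu$ is $0$ or $1$, and that, where it is $0$, the corresponding coordinate of each $q_l^\nu$ is either $0$ or of modulus at least $1$. After passing to a subsequence, $p_1^\nu=p_1$ is constant, and the class of each of the $2L$ factors converges in the projective space of polynomials of degree $\le1$.

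By hypothesis the classes of the two products have the same limit. Multiplication is continuous on these projective spaces, as a product of nonzero polynomials is nonzero. By unique factorization, the two lists of limit factors therefore agree up to order; this includes the constant factors, since both lists have length $L$. Hence, for some $l$, the class of $1+q_l^\nu\cdot u$ tends to that of $1+p_1\cdot u$, that is, $q_l^\nu\to p_1$. By our normalization $q_l^\nu\sim_\g p_1$ for large $\nu$, a contradiction.
\end{proof}

Fix positive integers $N_1,\dots,N_r$ with sum $N$. A \emph{system} is a list $P=(P_1,\dots,P_r)$ of monic polynomials in $z$ of degrees $N_1,\dots,N_r$. A \emph{root vector} of a system over $\C$ is a vector $a\in\C^N$ that lists the roots of $P_1$ with multiplicities, then those of $P_2$, and so on. The root vectors form one orbit of the permutation group $G=\mathfrak S_{N_1}\times\dots\times\mathfrak S_{N_r}$. We define the \emph{resolvent}
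$$R_P(u)=\prod_{\pi\in G}\Big(1+\sum_{i,j=1}^N(a_{\pi(i)}-a_{\pi(j)})\,u_{ij}\Big).$$
Its coefficients are homogeneous $G$-invariant polynomials in $a$. Hence they are universal polynomials over $\Z$ in the coefficients of $P_1,\dots,P_r$.

A \emph{$\g$-matching} from a system $P$ to a system $Q$ is a pair $(a,b)$ of root vectors of $P$ and $Q$ such that
\begin{equation}\label{eq:match}
b_i-b_j\ \sim_\g\ a_i-a_j\qquad\text{for all }i,j.
\end{equation}

\begin{lem}\label{match}
Let $\g>0$.
\begin{enumerate}
\item There is $\delta>0$, depending only on $\g$ and the $N_j$, such that a $\g$-matching from $P$ to $Q$ exists whenever $R_Q\sim_\delta R_P$.
\item If $\g\le1/(4N)$, a $\g$-matching from $P$ to $Q$ is unique up to the simultaneous action of $G$ on $a$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Lemma \ref{ostrowski} with $L=|G|$ and $M=N^2$.

For (2), let $(a,b)$ and $(a,b')$ be $\g$-matchings, with $b'_i=b_{\pi(i)}$. We must show that the numbers $e_i=b_{\pi(i)}-b_i$ vanish. By \eqref{eq:match},
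$$|e_j-e_i|\le2\g|a_j-a_i|\le3\g|b_j-b_i|.$$
Taking $j=\pi(i)$ gives $|e_{\pi(i)}-e_i|\le3\g|e_i|$ for all $i$. Now choose $i$ with $|e_i|$ maximal. For $j$ in the $\pi$-cycle of $i$, the $e_j$ lie within $3N\g|e_i|\le\frac34|e_i|$ of $e_i$. So does their mean, which is $0$. Hence $e_i=0$.
\end{proof}

\section{Whitney interpolation}\label{sec:interp}

Let $m=N!$. For $\xi\in\C^N\setminus\{0\}$, the power sums $\sigma_k=\sum_i\xi_i^k$, $1\le k\le N$, do not all vanish, by Newton's identities. So we may set
\begin{equation}\label{weights}
w_i(\xi)=\frac{\sum_{k=1}^N\xi_i^k\,\sigma_k^{m/k-1}\,\ovl{\sigma_k}^{\,m/k}}{\sum_{k=1}^N\sigma_k^{m/k}\,\ovl{\sigma_k}^{\,m/k}}.
\end{equation}
Then $\sum_iw_i=1$, and $w_i(\lambda\xi)=w_i(\xi)$ for $\lambda\in\C^*$. Let $a,b\in\C^N$ satisfy \eqref{eq:match}, so that $a_i=a_j$ implies $b_i=b_j$. Define $\psi=\psi_{a,b}:\C\to\C$ by $\psi(a_i)=b_i$ and, at all other points,
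\begin{equation}\label{psi}
\psi(z)=z+\sum_{i=1}^Nw_i(\xi)(b_i-a_i),\qquad\xi_i=\frac1{z-a_i}.
\end{equation}
The function $(z,a,b)\mapsto\psi_{a,b}(z)$ is semialgebraic, and it is invariant under simultaneous permutations of $a$ and $b$. It commutes with complex conjugation and with multiplication by $\lambda\in\C^*$.

\begin{lem}\label{lip}
There is $C\ge4N$, depending only on $N$, such that \eqref{eq:match} implies
\begin{equation}\label{eq:lip}
\psi(z)-\psi(z')\ \sim_{C\g}\ z-z'\qquad\text{for all }z,z'\in\C.
\end{equation}
For each $\g$, the function $\psi_{a,b}(z)$ is continuous on the set of $(z,a,b)$ satisfying \eqref{eq:match}.
\end{lem}

\begin{proof}
We have $w_i=\xi_iv_i(\xi)$, where $v_i$ is smooth on $\C^N\setminus\{0\}$ and homogeneous of degree $-1$. So $|v_i|\le C_0\|\xi\|^{-1}$ and $\|dv_i\|\le C_0\|\xi\|^{-2}$ for some $C_0\ge1$. Since $d\xi_i=-\xi_i^2\,dz$, the $w_i$, seen as functions of $z$, satisfy
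$$|w_i|\le C_0|\xi_i|/\|\xi\|,\qquad\|d_zw_i\|\le2C_0|\xi_i|.$$
Put $e_i=b_i-a_i$, $E(z)=\psi(z)-z$ and $C=4NC_0$. Let $z$ be different from all the $a_i$, and let $a_j$ be nearest to $z$. Then $\|\xi\|=1/|z-a_j|$ and $|e_i-e_j|\le\g|a_i-a_j|\le2\g/|\xi_i|$. From $E-e_j=\sum_iw_i\cdot(e_i-e_j)$ we get
$$|E(z)-e_j|\le C\g|z-a_j|,\qquad\|d_zE\|\le C\g.$$
By the first inequality $E$ is continuous on $\C$. By the second it is then $C\g$-Lipschitz, which is \eqref{eq:lip}.

Continuity in $(z,a,b)$ is clear where $z$ differs from all the $a_i$. At a point where $z=a_j$, it follows from the bound $|\psi(z)-b_j|\le(1+C\g)|z-a_j|$, which holds everywhere by \eqref{eq:lip}.
\end{proof}

Set $\g_0=1/(2C)$. Since $2\g_0\le1/(4N)$, Lemma \ref{match}(2) shows that all $2\g_0$-matchings between two given systems define the same map $\psi$. We write $x=(x',z)\in\K^{n-1}\times\K$.

\begin{lem}\label{lift}
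Let $h'$ be an admissible homeomorphism of $\K^{n-1}$, and let $P,Q$ be systems with coefficients in $\K[x']$. Suppose that for every $x'\in\K^{n-1}$ there is a $\g_0$-matching $(a,b)$ from $P(x',\cdot)$ to $Q(h'(x'),\cdot)$, and put $\psi_{x'}=\psi_{a,b}$. Then
$$h(x',z)=\big(h'(x'),\psi_{x'}(z)\big)$$
is an admissible homeomorphism of $\K^n$.
\end{lem}

\begin{proof}
\emph{The map $h$ is a semialgebraic homeomorphism.} If $\K=\R$, the conjugate of a matching is a matching, so $\psi_{x'}$ commutes with conjugation. Thus $\psi_{x'}(\K)\subset\K$ in both cases. By \eqref{eq:lip}, $\psi_{x'}-\mathrm{id}$ is $\frac12$-Lipschitz, so $\psi_{x'}$ is a bijection of $\K$ by the contraction principle. Hence $h$ is bijective. It is semialgebraic by Tarski--Seidenberg, because being a matching is a semialgebraic condition.

If $x'_\nu\to x'$, the matchings over the $x'_\nu$ are bounded, and each of their limit points is a $\g_0$-matching over $x'$. So $h$ is continuous by Lemma \ref{lip}. Conversely, if $h(x'_\nu,z_\nu)\to h(x',z)$, then $x'_\nu\to x'$ and $|z_\nu-z|\le2|\psi_{x'_\nu}(z_\nu)-\psi_{x'_\nu}(z)|\to0$.

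\smallskip
\emph{The map $h$ is arc-analytic.} Let $(x'(s),z(s))$ be an analytic arc germ at $s=0$. Then $h'(x'(s))$ is analytic, and we extend these germs holomorphically to complex $s$. By Puiseux's theorem, after a substitution $s=\tau^\ell$ the two systems have holomorphic root vectors $a(\tau)$ and $b(\tau)$. Since $G$ is finite, we can order $b$ so that $(a(\tau),b(\tau))$ is a $\g_0$-matching for a sequence of positive $\tau$ tending to $0$.

If $a_i\equiv a_j$, it follows that $b_i\equiv b_j$. Otherwise the meromorphic germ $(b_i-b_j)/(a_i-a_j)-1$ has modulus at most $\g_0$ along this sequence, so it is holomorphic and of modulus at most $2\g_0$ near $0$. Thus $(a(\tau),b(\tau))$ is a $2\g_0$-matching for \emph{all small complex} $\tau$. By uniqueness, the unordered list of pairs $(a_i(\tau),b_i(\tau))$ depends only on $s=\tau^\ell$, and for real $s$ of either sign it defines $\psi_{x'(s)}$.

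Suppose that $z(\tau^\ell)\equiv a_i(\tau)$ for some $i$. Then $\psi_{a(\tau),b(\tau)}(z(s))=b_i(\tau)$ is holomorphic in $\tau$ and depends only on $s$, so it is holomorphic in $s$. In the remaining case, the sums $\sum_i\xi_i^k$ and $\sum_i\xi_i^k(b_i-a_i)$ are meromorphic in $\tau$ and depend only on $s$, so they are meromorphic in $s$. For real $s$ their conjugates are also given by meromorphic germs. By \eqref{weights} and \eqref{psi}, $\psi_{x'(s)}(z(s))$ agrees with a meromorphic germ for small real $s\neq0$. Being continuous at $0$, it is analytic.

\smallskip
\emph{The map $h^{-1}$ is arc-analytic.} Let $(y'(s),y_n(s))$ be an analytic arc germ and let $(x'(s),z(s))$ be its preimage. Then $x'(s)$ is analytic, and for $s\ge0$ the function $z(s)$ is a convergent fractional power series. Suppose that this series has a term of nonintegral exponent. Let $\rho$ be the least such exponent, and let $z_0(s)$ be the polynomial formed by the terms of lower order. The function
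$$y_n(s)-\psi_{x'(s)}(z_0(s))\ \sim_{1/2}\ z(s)-z_0(s)$$
is analytic by the previous step, and yet vanishes to order exactly $\rho$. This is impossible. So $z(s)$ agrees for $s\ge0$ with an analytic germ $z_1(s)$. The identity $\psi_{x'(s)}(z_1(s))=y_n(s)$ between analytic germs then holds for $s<0$ too, and $z=z_1$ by injectivity.
\end{proof}

\section{Deformation of the coefficients}\label{sec:deform}

Let $\cc\in\K^M$, let $\kk=\Q(\cc)$, and let
$$Z=\{t\in\K^M\mid f(t)=0\text{ for every polynomial $f$ over $\Q$ with }f(\cc)=0\}.$$
Write $\alpha\in\kk$ as $f(\cc)/g(\cc)$, where $f,g$ are polynomials over $\Q$ and $g(\cc)\ne0$, and put $\alpha^{[t]}=f(t)/g(t)$. By the definition of $Z$, the germ of $t\mapsto\alpha^{[t]}$ on $(Z,\cc)$ depends only on $\alpha$. We obtain a ring homomorphism from $\kk$ to the ring of continuous germs on $(Z,\cc)$, with $\alpha^{[\cc]}=\alpha$. Applying it to the coefficients of $P\in\kk[x]$ gives a polynomial $P^{[t]}$.

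Call a polynomial \emph{normalized} if it is monic in its last variable and its degree in that variable equals its total degree. Finitely many nonzero polynomials over $\kk$ become normalized, up to factors in $\kk^*$, after one linear change of coordinates over $\Q$. It suffices to take as last basis vector a rational vector at which none of their top-degree forms vanishes.

\begin{thm}\label{relative}
Let $P_1,\dots,P_r\in\kk[x_1,\dots,x_n]$ and $\e>0$. For every $t\in Z$ close enough to $\cc$, there is an admissible homeomorphism $h$ of $\K^n$ such that
$$P_j^{[t]}(h(x))\ \sim_\e\ P_j(x)\qquad\text{for all $j$ and all $x\in\K^n$.}$$
If the $P_j$ are homogeneous, we may also require $h(\lambda x)=\lambda h(x)$ for $\lambda\in\K^*$.
\end{thm}

\begin{proof}
We use induction on $n$. Any $\alpha\in\kk$ satisfies $\alpha^{[t]}\sim_\e\alpha$ for $t\in Z$ near $\cc$: by continuity if $\alpha\ne0$, and because $\alpha^{[t]}=0$ if $\alpha=0$. This settles the case where all the $P_j$ are constant, and in particular the case $n=0$. Since $\e$ is arbitrary, it also allows us to discard the constant $P_j$ and to multiply the others by elements of $\kk^*$. The statement is invariant under $GL_n(\Q)$. So we may assume that the $P_j$ are normalized, and form a system $P$ in $z=x_n$ with coefficients in $\kk[x']$.

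Choose $0<\g\le\g_0$ with $(1+C\g)^N\le1+\e$, and let $\delta$ be given by Lemma \ref{match}(1). The coefficients of $R_P(u)$ are finitely many polynomials $S_l\in\kk[x']$. As they are given by universal formulas over $\Z$, the coefficients of $R_{P^{[t]}}(u)$ are the $S_l^{[t]}$. By induction, for $t\in Z$ near $\cc$ there is an admissible $h'$ such that
$$S_l^{[t]}(h'(x'))\ \sim_\delta\ S_l(x')\qquad\text{for all $l$ and all $x'\in\K^{n-1}$.}$$
So for each $x'$ there is a $\g$-matching $(a,b)$ from $P(x',\cdot)$ to $P^{[t]}(h'(x'),\cdot)$, and Lemma \ref{lift} provides an admissible $h$. Taking $z'=a_i$ in \eqref{eq:lip} gives
$$\psi_{x'}(z)-b_i\ \sim_{C\g}\ z-a_i.$$
Multiplying these relations over the roots of $P_j$, we obtain $P_j^{[t]}(h(x))\sim_\e P_j(x)$.

If the $P_j$ are homogeneous, their roots over $\lambda x'$ are $\lambda$ times their roots over $x'$, and the same holds for the $P_j^{[t]}$. So the $S_l$ are homogeneous, and we may assume that $h'(\lambda x')=\lambda h'(x')$. Then $(\lambda a,\lambda b)$ is a matching over $\lambda x'$, whence $h(\lambda x)=\lambda h(x)$.
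\end{proof}

\section{Main theorem}\label{sec:main}

We first recall the terminology of \cite[\S3]{PR}. Let $F$ be monic of degree $d\ge1$ in its last variable, and let $\sigma_0=d,\sigma_1,\dots$ be the power sums of its roots. The \emph{generalized discriminants} of $F$ are the determinants $\det(\sigma_{i+j})_{0\le i,j<l}$ for $l=d,d-1,\dots,1$. They are universal polynomials over $\Z$ in the coefficients of $F$. Let $D(F)$ be the first one that is not identically zero.

Consider equations in $x$ depending analytically on a point $t$ of a connected $\K$-analytic manifold. They form a \emph{Zariski equisingular} family if, in suitable linear coordinates, there are polynomials $F_n,F_{n-1},\dots,F_k=1$ as follows. Each $F_i$ is a polynomial in $x_1,\dots,x_i$, monic in $x_i$, with coefficients analytic in $t$. Up to nowhere vanishing functions of $t$, the product of the equations is $F_n$, and $D(F_i)=F_{i-1}$ for $i>k$. For projective sets one uses the homogeneous coordinates.

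\begin{thm}[{\cite[Theorem 11]{PR}}]\label{main2}
Let $X=\K^n$ (resp.\ $\PP^n_\K$), and let $V\subset X$ be defined by nonzero polynomials (resp.\ forms) $g_j=\sum_\alpha g_{j,\alpha}x^\alpha$, $1\le j\le r$. Let $\e>0$. There are polynomials (resp.\ forms) $g'_j=\sum_\alpha g'_{j,\alpha}x^\alpha$, defining a set $W\subset X$, and a homeomorphism $h$ of $X$ such that:
\begin{enumerate}
\item[(i)] $h(V)=W$;
\item[(ii)] all the $g'_{j,\alpha}$ lie in $\ovl\Q\cap\K$;
\item[(iii)] $h$ is semialgebraic, $h$ and $h^{-1}$ are arc-analytic, and $(g_j)$ and $(g'_j)$ are members of one Zariski equisingular family;
\item[(iv)] $|g'_{j,\alpha}-g_{j,\alpha}|<\e$ for all $j$ and $\alpha$;
\item[(v)] the $g'_{j,\alpha}$ satisfy all polynomial relations over $\Q$ that hold among the $g_{j,\alpha}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cc$ be the vector of the coefficients of the $g_j$, and let $\kk$ and $Z$ be as in Section \ref{sec:deform}. The intersection of $Z$ with a rational box around $\cc$ is nonempty, and in real coordinates it is described by finitely many equations and inequalities over $\Q$. By Tarski--Seidenberg there are therefore points $t\in Z$, arbitrarily close to $\cc$, with coordinates in $\ovl\Q\cap\K$. For such a $t$ put $g'_j=g_j^{[t]}$. Then (ii) and (v) hold, and so does (iv) if $t$ is close enough to $\cc$.

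For $t$ close enough to $\cc$, Theorem \ref{relative} gives an admissible $h$ with $g'_j(h(x))\sim_{1/2}g_j(x)$. So $g_j(x)=0$ if and only if $g'_j(h(x))=0$, which is (i). In the projective case we apply it in $\K^{n+1}$. There $h$ and $h^{-1}$ commute with scalars, so $h$ induces a semialgebraic homeomorphism of $\PP^n_\K$. This homeomorphism and its inverse are arc-analytic, because analytic arcs lift locally to $\K^{n+1}\setminus\{0\}$. This already proves Theorem \ref{main}.

It remains to check that the family $(g_j^{[t]})$ is Zariski equisingular over a small connected neighborhood of $\cc$ in $Z$. The point $\cc$ lies on no proper $\Q$-subvariety of the $\Q$-variety defined by its relations. In particular it is not in the singular locus. So $Z$ is a $\K$-analytic manifold near $\cc$, and the germs $t\mapsto\alpha^{[t]}$ are analytic on it. Working over $\kk$, normalize $g_1\cdots g_r=e_nF_n$. Then, as long as $F_i\ne1$, normalize $D(F_i)=e_{i-1}F_{i-1}$ by a rational linear change of $x_1,\dots,x_{i-1}$; such a change respects the previous steps. Here $e_i\in\kk^*$, and the process stops at the latest when no variable is left. The homomorphism $\alpha\mapsto\alpha^{[t]}$ preserves these identities, as well as the vanishing of the generalized discriminants that precede each $D(F_i)$. Since $e_i^{[t]}\ne0$ near $\cc$, the polynomials $F_i^{[t]}$ are as required.
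\end{proof}

\begin{rem}
As in the proof in \cite{PR}, $W$ is the zero set of the $g_j'$. If the $g_j$ generate the ideal $I(V)$ of \emph{all} polynomials vanishing on $V$, one can also arrange that the $g'_j$ generate $I(W)$. This complement uses one more known fact: the ideal of a subset of $\K^n$ defined by equations of degree $\le d$ is generated in degrees $\le e$, where $e$ depends only on $n$ and $d$ (see \cite{DS} for $\C$ and \cite{Ne} for $\R$).

Indeed, passing to cones if necessary, assume that $V$ is affine. Choose a basis of $I(V)_{\le e}$ in the ideal $(g_1,\dots,g_r)\kk[x]$. For $t$ near $\cc$ it deforms to linearly independent elements of degree $\le e$ of the ideal $(g'_1,\dots,g'_r)$. Next choose a maximal set of points of $V$ imposing independent conditions on polynomials of degree $\le e$. Adding $x_1,\dots,x_n$ to the list in Theorem \ref{relative}, we can make $h$ move these points so little that their images in $W$ still impose independent conditions. Hence $\dim I(W)_{\le e}\le\dim I(V)_{\le e}$. So the deformed basis spans $I(W)_{\le e}$, which generates $I(W)$.
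\end{rem}

\end{document}
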